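# A Short Proof of the Integro-Differential Structure on Dirac Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenkranz and Serwa have shown that adjoining Heaviside functions and Dirac distributions to an ordinary shifted integro-differential algebra yields a differential Rota-Baxter module that extends the piecewise functions. We give a short proof of this theorem. A single identity, the Newton-Leibniz formula, is verified on the free differential module, before any relations are imposed. Well-definedness of the integral, the section axiom and the Rota-Baxter axiom then take a few lines each. As a supplement, we recover canonical forms and characterize Green's functions by their distributional differential equation.

## 1. Introduction

Symbolic methods for boundary problems need integration and evaluation alongside differentiation. These operations are combined in *differential Rota-Baxter algebras* (Guo and Keigher, 2008) and *integro-differential algebras* (Rosenkranz and Regensburger, 2008). Distributions were brought into this setting by Rosenkranz and Serwa (2017), henceforth cited as [RS]. They adjoin Heaviside functions $H_a$ with all their derivatives, impose the sifting property $f\delta_a=f(a)\delta_a$ on $\delta_a=H_a'$, and define an integral by recursion. The statement they single out as their main result [RS, Thm. 12] is that this produces a differential Rota-Baxter module extending the piecewise functions.

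Their proof, the only one we know of, starts from *explicit generators* for the module of relations, obtained by an induction with double binomial sums [RS, Lem. 10]. Three further inductions on the order of $\delta_a^{(k)}$ show that the integral is well-defined, satisfies the Rota-Baxter axiom, and is a section of the derivation. The Rota-Baxter axiom for the Heavisides comes from a separate calculation [RS, Prop. 4].

We replace these calculations by the *Newton-Leibniz formula*. The point is that this formula already holds on the free module, where the section axiom still fails. Every relation is a sifting relation plus the derivative of another relation. The integral annihilates the first summand and undoes the derivative in the second, so it descends to the quotient. The axioms then follow from the same formula. We keep the hypotheses, the module and the integral of [RS], and use none of the results proved there.

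Two ingredients are well known. For algebras, the passage from a multiplicative evaluation to the Rota-Baxter axiom is found in Guo, Regensburger and Rosenkranz (2014, Thm. 2.5); see also Raab and Regensburger (2023, §2). The module version in [RS, Lem. 14] takes the Rota-Baxter axiom as a hypothesis. Our Lemma 1 is the standard fact that differential operators may be written with their coefficients on the right.

**Structure of the paper.** After fixing the algebraic setting (Section 2), we prove the main theorem (Section 3). The entire argument consists of Lemma 1, Lemma 3 and the proof of Theorem 4. The remaining sections contain consequences: further properties of the distribution module (Section 4) and an amended form of the results of [RS] on Green's functions (Section 5).

**Notation.** The ground field $K$ is ordered. For $a\in K$ we put $h_a=1$ if $a\le 0$ and $h_a=0$ otherwise; this is the scalar $\bar H(a)$ of [RS]. All operators are $K$-linear. Algebras are unitary and, except for the operator ring in Section 5, commutative. A *character* is an algebra homomorphism to the ground ring.

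## 2. Differential Rota-Baxter Modules

Let $(\mathcal F,\partial,\int)$ be an *ordinary integro-differential algebra*. Thus $\partial f=f'$ is a derivation with kernel $K$, and $\int$ is a right inverse of $\partial$ satisfying $f\int g=\int(fg)+\int(f'\int g)$. The last identity says that the kernel of the projector $e=1-\int\partial$ onto $K$ is an ideal, so $e$ is a character.

We assume that $\mathcal F$ is *shifted*: the group $(K,+)$ acts by algebra automorphisms $S_c$ that commute with $\partial$ and satisfy $[S_c,\int]=eS_c\int$. We write $f(a)$ for the value of the character $e_a=eS_a$ on $f$. Then

$$\textstyle (\int f)'=f,\qquad \int f'=f-f(0),\qquad (\int f)(0)=0. \tag{1}$$

The antiderivative of $f$ vanishing at $a$ is $\int_a f=\int f-(\int f)(a)$.

A *differential module* is an $\mathcal F$-module with an operator $\eth$ such that $\eth(f\varphi)=f'\varphi+f\,\eth\varphi$. A *Rota-Baxter module* is an $\mathcal F$-module with an operator $J$ such that

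$$\textstyle (\int f)\,J\varphi=J(f\,J\varphi)+J\big((\int f)\,\varphi\big). \tag{2}$$

A *differential Rota-Baxter module* carries both structures and satisfies the section axiom $\eth J=1$. It is an *integro-differential module* if $E=1-J\eth$ satisfies $E(f\varphi)=f(0)\,E\varphi$, and it is *ordinary* if $\operatorname{Ker}\eth=K$.

**Lemma 1.** *Let $N$ be an $\mathcal F$-submodule of a differential module. The differential submodule generated by $N$ is $\langle N\rangle=\sum_{k\ge0}\eth^kN$. In particular, $\langle N\rangle=N+\eth\langle N\rangle$.*

*Proof.* If $L$ is an $\mathcal F$-submodule, so is $L+\eth L$, because $f\,\eth\varphi=\eth(f\varphi)-f'\varphi$. Hence all the sums $N+\eth N+\dots+\eth^kN$ are $\mathcal F$-submodules. Their union lies in $\langle N\rangle$ and is closed under $\eth$. □

## 3. The Distribution Module

We first recall the construction of [RS]. Let $M$ be the free $\mathcal F$-module with basis $1$ and $H_a^{(k)}$ for $a\in K$, $k\ge0$. It is a differential module with $\eth1=0$ and $\eth H_a^{(k)}=H_a^{(k+1)}$. Writing $\delta_a^{(k)}=H_a^{(k+1)}$, we have

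$$M=\mathcal{PF}\oplus\Delta,\qquad \mathcal{PF}=\mathcal F\oplus\bigoplus_a\mathcal FH_a,\qquad \Delta=\bigoplus_{a,k}\mathcal F\delta_a^{(k)}.$$

The summand $\mathcal{PF}$ is the *piecewise extension* of $\mathcal F$.

**Definition 2.** The *distribution module* is $\mathcal{DF}=M/Z$, where $Z\subseteq\Delta$ is the differential submodule generated by all $f\delta_a-f(a)\delta_a$.

The integral, which we denote by $J$, is given on $\mathcal{PF}$ by

$$\textstyle Jf=\int f,\qquad J(fH_a)=(\int_a f)\,H_a+h_a\,(\int f)(a), \tag{3}$$

and on the Diracs by

$$J(f\delta_a)=f(a)\,(H_a-h_a),\qquad J\big(f\delta_a^{(k+1)}\big)=f\delta_a^{(k)}-J\big(f'\delta_a^{(k)}\big). \tag{4}$$

These are the defining formulas of [RS]. Since $M$ is free, they determine an operator $J\colon M\to M$. We also introduce the *evaluation* $E\colon M\to K$ by

$$Ef=f(0),\qquad E(fH_a)=f(0)\,h_a,\qquad E\Delta=0.$$

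As $f\mapsto f(0)$ is a character, we have

$$E(f\varphi)=f(0)\,E\varphi\qquad(f\in\mathcal F,\ \varphi\in M). \tag{5}$$

**Lemma 3 (Newton-Leibniz formula).** *On the free module $M$ we have $J\eth=1-E$.*

*Proof.* On $\mathcal F$ this is (1), and on $f\delta_a^{(k)}$ it is the recursion in (4). On $fH_a$ we obtain

$$
\begin{aligned}
J(f'H_a+f\delta_a)&=\big(f-f(a)\big)H_a+h_a\big(f(a)-f(0)\big)+f(a)(H_a-h_a)\\
&=fH_a-f(0)\,h_a. \qquad\square
\end{aligned}
$$

We can now prove the main theorem [RS, Thm. 12]. Its strengthening [RS, Prop. 15] comes out of the same argument and is included in the statement.

**Theorem 4.** *Let $\mathcal F$ be an ordinary shifted integro-differential algebra. Then $J$ descends to $\mathcal{DF}$, and $(\mathcal{DF},\eth,J)$ is a differential Rota-Baxter module over $\mathcal F$ containing $(\mathcal{PF},J)$ as a Rota-Baxter submodule. Moreover, it is an ordinary integro-differential module.*

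*Proof.* As a quotient by a differential submodule, $\mathcal{DF}$ is a differential module. Since $Z\subseteq\Delta$, the module $\mathcal{PF}$ embeds into $\mathcal{DF}$, and $EZ=0$, so $E$ descends. By (3), $\mathcal{PF}$ is closed under $J$. Four claims remain.

1. *The integral is well-defined.* We have $Z=\langle N\rangle$ for the $\mathcal F$-submodule $N=\sum_a(\operatorname{Ker}e_a)\,\delta_a$, and $JN=0$ by (4). Lemmas 1 and 3 give
$$JZ=J(N+\eth Z)=(1-E)Z=Z.$$
Hence $J$ descends to $\mathcal{DF}$, where we work from now on.

2. *The section axiom holds.* By Lemma 1 we have $\mathcal{DF}=\mathcal{PF}+\eth\,\mathcal{DF}$. The operator $\eth J$ fixes the second summand pointwise, since $\eth J\eth=\eth(1-E)=\eth$. It also fixes the first, by (1) and
$$\textstyle \eth J(fH_a)=fH_a+(\int_a f)\,\delta_a=fH_a,$$
where we use that $\int_a f$ vanishes at $a$.

3. *The Rota-Baxter axiom holds.* Put $\psi=(\int f)\,J\varphi$. Then $E\psi=0$ by (5) and (1). Lemma 3, the Leibniz rule and Step 2 yield
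$$\textstyle \psi=J\eth\psi=J(f\,J\varphi)+J\big((\int f)\,\varphi\big).$$

4. *The module is integro-differential and ordinary.* The first property is (5), because $1-J\eth=E$. If $\eth\varphi=0$, then $\varphi=E\varphi\in K$. □

**Remark 5.** The proof uses only (1) and the multiplicativity of the evaluations. We may therefore replace $K$ by any commutative ring, the $e_a$ by any family of characters, and the $h_a$ by arbitrary scalars, reading $f(0)$ as $e(f)$. Neither an order nor shifts are required. The same applies to Proposition 6 below.

## 4. Canonical Forms, Products and Shifts

The *canonical forms* of [RS, Lem. 10] are obtained there from a Gröbner basis. With the integral at hand, they follow directly.

**Proposition 6.** *Every element of $\mathcal{DF}$ is uniquely a finite sum $p+\sum_{a,k}\lambda_{a,k}\delta_a^{(k)}$ with $p\in\mathcal{PF}$ and $\lambda_{a,k}\in K$.*

*Proof.* We have $\mathcal{DF}=\mathcal{PF}\oplus\Delta/Z$. By sifting, $\sum_aK\delta_a$ is an $\mathcal F$-submodule of $\mathcal{DF}$, so Lemma 1 shows that the $\delta_a^{(k)}$ span $\Delta/Z$ over $K$. Suppose $\sum\lambda_{a,k}\delta_a^{(k)}=0$. Applying $J$ and separating the two direct summands gives

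$$\sum_a\lambda_{a,0}(H_a-h_a)=0,\qquad \sum_a\sum_{k\ge1}\lambda_{a,k}\delta_a^{(k-1)}=0.$$

The first equation forces all $\lambda_{a,0}=0$, and we repeat the argument with the second. □

The piecewise extension is an algebra under $H_aH_b=H_{\max(a,b)}$. The shifts extend to $M$ by $S_c(fH_a^{(k)})=(S_cf)\,H_{a-c}^{(k)}$. The compatibility of $J$ with these two structures [RS, Prop. 4, Thm. 18] is again a consequence of Lemma 3.

**Proposition 7.** *For $p,q\in\mathcal{PF}$ we have $Jp\cdot Jq=J(p\,Jq)+J(q\,Jp)$. The shifts descend to $\mathcal{DF}$, where $[S_c,\eth]=0$ and $[S_c,J]=ES_cJ$.*

*Proof.* The subalgebra $\mathcal F+\sum_a(\operatorname{Ker}e_a)H_a$ contains $J(\mathcal{PF})$. On this subalgebra, $\eth$ agrees with the coefficientwise derivation of $\mathcal{PF}$ and so obeys the product rule. Furthermore, $E$ is multiplicative on $\mathcal{PF}$ and $EJ=J-J\eth J=0$. Hence $\psi=Jp\cdot Jq$ satisfies $\psi=J\eth\psi=J(p\,Jq+q\,Jp)$.

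The shift $S_c$ commutes with $\eth$ on $M$. It preserves $N$ because $(S_cf)(a-c)=f(a)$, and so it preserves $Z$ by Lemma 1. On $\mathcal{DF}$ we obtain $S_cJ=(J\eth+E)S_cJ=JS_c+ES_cJ$. □

## 5. Application to Green's Functions

In [RS, Thms. 26, 29] the distribution module is applied to boundary problems, with the aim of showing that the Green's function $g$ satisfies $T_xg=\delta(x-\xi)$ and $\beta_xg=0$. Two rules of the bivariate calculus in [RS] need to be amended for this purpose.

- The $\delta^{(k)}(x-\xi)$ are taken there to be linearly independent over $\mathcal F\otimes\mathcal F$. For the problem $u''=f$, $u(0)=u'(0)=0$, one then gets $T_xg=2\delta(x-\xi)+(x-\xi)\delta'(x-\xi)\ne\delta(x-\xi)$. We shall impose sifting on the diagonal as well.
- Evaluating $\delta(x-\xi)$ at $x=a$ is defined there to give $0$. For $u'=f$, $u(0)+u'(0)=0$, one then gets $\beta_xg=-\delta(\xi)\neq0$. We shall use the value $\delta(\xi-a)$.

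The result below is therefore stated in a different bivariate module from that of [RS]. We also omit the Heavisides and Diracs in $x$ alone, which do not occur in Green's functions.

Write the elements of $\mathcal F_2=\mathcal F\otimes_K\mathcal F$ as $p(x,\xi)$. With respect to $\xi$, this is an ordinary integro-differential algebra over the ground ring $\mathcal F_x=\mathcal F\otimes1$. It has a character $p\mapsto p(x,a)$ for each $a\in K\cup\{x\}$. Let $(\mathcal K,\eth_\xi)$ be the resulting distribution module (Remark 5, with all $h_a=0$). Here $H_a$ stands for $H(\xi-a)$, so $\delta_x$ is the *diagonal Dirac distribution*. Let $\mathcal C\subseteq\mathcal K$ be the $K$-span of all $f(\xi)$ and $f(\xi)H_a^{(k)}$ with $a\in K$.

On the underlying free module, extend $\partial_x$ to a derivation $\eth_x$ by

$$\eth_xH_a^{(k)}=0\quad(a\in K),\qquad \eth_xH_x^{(k)}=-H_x^{(k+1)}.$$

For $c\in K$, let $E_c$ substitute $c$ for $x$, both in coefficients and in subscripts. These operators commute with $\eth_\xi$, so by Lemma 1 they descend to $\mathcal K$ provided they map $N$ into $Z$. This is immediate except for $\eth_x(p\,\delta_x)$ with $p(x,x)=0$. In that case

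$$\eth_x(p\,\delta_x)=(\partial_xp+\partial_\xi p)\,\delta_x-\eth_\xi(p\,\delta_x)\in Z,$$

since $\partial_xp+\partial_\xi p$ restricts on the diagonal to $p(x,x)'=0$. Each $E_c$ is a projector of $\mathcal K$ onto $\mathcal C$.

**Lemma 8.** *The derivation $\eth_x$ of $\mathcal K$ is surjective with kernel $\mathcal C$.*

*Proof.* By Lemma 1 applied to $\eth_x$, it suffices to find antiderivatives of $p$, of $pH_a^{(k)}$ with $a\in K$, and of $pH_x$. In each case we integrate $p$ with respect to $x$. For $pH_x$ we choose the antiderivative that vanishes on the diagonal.

Now let $\eth_x\varphi=0$. Write $\varphi=\varphi_0+qH_x+\sum_{k\le m}\mu_k(x)\delta_x^{(k)}$ in canonical form, where $\varphi_0$ collects the terms without subscript $x$. The coefficient of $\delta_x^{(m+1)}$ in $\eth_x\varphi$ is $-\mu_m$, so successively all $\mu_k$ vanish. The coefficients of $H_x$ and $\delta_x$ then give $\partial_xq=0$ and $q(x,x)=0$, whence $q=0$. Finally, $\eth_x$ acts coefficientwise on $\varphi_0$, so $\varphi_0\in\mathcal C$. □

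Let $J_x\varphi$ be the unique $\eth_x$-antiderivative of $\varphi$ annihilated by $E_0$. The *ring of integro-differential operators* $\mathcal R$ (Rosenkranz and Regensburger, 2008) is the $K$-algebra generated by the algebra $\mathcal F$ and symbols $\partial$, $I$, $e_c$ $(c\in K)$, subject to

$$\partial f=f\partial+f',\quad \partial I=1,\quad I\partial=1-e_0,\quad e_cf=f(c)e_c,\quad \partial e_c=0,\quad e_be_c=e_c.$$

The operators $f(x),\eth_x,J_x,E_c$ satisfy these relations, so $\mathcal R$ acts on $\mathcal K$. We write $U[f]$ for its usual action on $\mathcal F$, in which $I$ acts as $\int$.

The relations imply $If\partial=f-f(0)e_0-If'$. Substituting $F=\int f$ for $f$ and multiplying on the right by $I$ or $e_c$ gives the other familiar rules $IfI=FI-IF$ and $Ife_c=Fe_c$. Checking on generators, we see that

$$Ufe_c=U[f]\,e_c\qquad(U\in\mathcal R). \tag{6}$$

With the convention $e_x=1$, the ring $\mathcal R$ is spanned by the operators $ue_a\partial^i$ and $ue_aIv$ for $u,v\in\mathcal F$ and $a\in K\cup\{x\}$. Indeed, by the above rules their span is a left ideal containing $1$. Since $J_x\big(v(x)\delta_x\big)=v(\xi)(H_0-H_x)$, we find

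$$(ue_a\partial^i)\,\delta_x=(-1)^iu(x)\,\delta_a^{(i)},\qquad (ue_aIv)\,\delta_x=u(x)v(\xi)\,(H_0-H_a). \tag{7}$$

These are the four *extraction rules* of [RS, Table 1], which go back to Rosenkranz and Serwa (2015). As in classical analysis, the kernel of an operator is its value on $\delta(x-\xi)$.

For $\alpha,\omega\in K$ and $\varphi\in\mathcal K$, put $\int_\alpha^\omega\varphi\,d\xi=\psi|_\omega-\psi|_\alpha$, where $\eth_\xi\psi=\varphi$. Here we substitute for $\xi$ in the coefficients, annihilate the Diracs, and give all Heavisides the value $0$ at $\alpha$ and $1$ at $\omega$. This models an interval that contains $x$ and all evaluation points in use. By Theorem 4, such a $\psi$ exists and is unique up to $\mathcal F_x$, so the integral is well-defined.

Consider now a *regular boundary problem*. It consists of a monic $T\in\mathcal F[\partial]$ of order $n$ and conditions $\beta_1,\dots,\beta_n\in\sum_ce_c\mathcal R$. As usual when computing Green's operators, we assume a fundamental system $u_1,\dots,u_n$ whose Wronskian matrix $W$ is invertible over $\mathcal F$. Regularity means that the matrix $(\beta_i[u_j])$ is invertible, and we choose the $u_j$ so that it is the identity. If $v_1,\dots,v_n$ is the last column of $W^{-1}$, the *Green's operator* (Rosenkranz and Regensburger, 2008, Thm. 26) is

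$$G=\Big(1-\sum_ju_j\beta_j\Big)V,\qquad V=\sum_ju_jIv_j.$$

**Theorem 9.** *For all $U\in\mathcal R$ and $f\in\mathcal F$ we have $U[f](x)=\int_\alpha^\omega f(\xi)\,(U\delta_x)\,d\xi$. The Green's function $g=G\delta_x$ is the unique element of $\mathcal K$ with*

$$Tg=\delta_x,\qquad \beta_1g=\dots=\beta_ng=0.$$

*Proof.* For $a\in K\cup\{x\}$, formulas (3) and (4) give

$$\textstyle\int_\alpha^\omega f(\xi)\,\delta_a^{(i)}\,d\xi=(-1)^if^{(i)}(a),\qquad \int_\alpha^\omega f(\xi)\,(H_0-H_a)\,d\xi=(\int f)(a).$$

Together with (7), this proves the first claim.

By the choice of the $v_j$, we have $\partial^kV=\sum_ju_j^{(k)}Iv_j$ for $k<n$, with an additional summand $1$ for $k=n$. Hence $TV=1$. Now (6) yields $TG=1$ and $\beta_iG=0$ in $\mathcal R$. Applying these identities to $\delta_x$ gives the equations for $g$.

For uniqueness, let $T\varphi=0$ and put $Y=(\varphi,\eth_x\varphi,\dots,\eth_x^{n-1}\varphi)^\top$. Since $Y$ and $W$ solve the same companion system, $\eth_x(W^{-1}Y)=0$. By Lemma 8 we get $\varphi=\sum_ju_j(x)\gamma_j$ with $\gamma_j=E_0\gamma_j\in\mathcal C$. Then $\beta_i\varphi=\gamma_i$ by (6), so the boundary conditions force $\varphi=0$. □

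## 6. Conclusion

The structure of the distribution module rests on two identities in the free module, $J\eth=1-E$ and $Z=N+\eth Z$. No explicit description of the higher sifting relations is needed, and canonical forms become a consequence of the main theorem. Since the argument allows any family of characters over any commutative ground ring, it treats the diagonal distribution $\delta(x-\xi)$ in the same way as the $\delta_a$.

## References

Guo, L., Keigher, W., 2008. On differential Rota-Baxter algebras. J. Pure Appl. Algebra 212, 522–540. arXiv:math/0703780.

Guo, L., Regensburger, G., Rosenkranz, M., 2014. On integro-differential algebras. J. Pure Appl. Algebra 218, 456–473. arXiv:1212.0266.

Raab, C. G., Regensburger, G., 2023. The fundamental theorem of calculus in differential rings. arXiv:2301.13134.

Rosenkranz, M., Regensburger, G., 2008. Solving and factoring boundary problems for linear ordinary differential equations in differential algebras. J. Symbolic Comput. 43, 515–544.

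Rosenkranz, M., Serwa, N., 2015. Green's functions for Stieltjes boundary problems. arXiv:1505.01954.

[RS] Rosenkranz, M., Serwa, N., 2017. An integro-differential structure for Dirac distributions. arXiv:1707.06591. Statement numbers refer to the arXiv text.
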